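# A Binomial Proof of the Validity of Extended Sensitivity Analysis for Paired Observational Studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fogarty and Hasegawa (2019) showed that their sensitivity analysis, which bounds both the largest and the expected hidden bias in a matched pair, has asymptotically correct level. We give a simpler proof. Treatment can be assigned, without changing the distribution of the data, so that each pair is either fairly randomized or maximally biased. The number of biased pairs is then binomial, and the constraint defining the analysis is the normal approximation to a quantile of that count. The only limit theorem needed is that of de Moivre and Laplace. No variance inequality or worst-case bound for sum statistics is used. The same argument bounds the Type I error at every sample size, uniformly over populations and test statistics.

## 1. Introduction

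### 1.1 A motivating example: One slightly biased coin

Can a small bias that is always present be told apart from a large bias that is rarely present? Suppose the first member of a pair is treated with probability 0.52. This assignment could be produced by tossing a fair coin 95% of the time and a coin with success probability 0.9 the other 5% of the time. No data can distinguish the two mechanisms. The second is easier to analyze, because in a study built from such pairs the total bias is measured by counting the unfair coins.

### 1.2 Bounding maximal and typical bias

The sensitivity analysis of Rosenbaum (1987) bounds the largest bias in any pair, and Hasegawa and Small (2017) treated the average bias for binary outcomes. Fogarty and Hasegawa (2019), henceforth FH, bound the largest and the expected bias together for general outcomes. Their main theorem, Proposition 1 of their paper, states that the resulting $p$-value is asymptotically valid.

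Their proof, the only one we know of, shows that the true assignment probabilities are likely to be among those over which the $p$-value is maximized. It combines the variance inequality of Bhatia and Davis (2000), the central limit theorem for the unknown distribution of the biases, and the argument of Berger and Boos (1994). When the two sensitivity parameters coincide, it turns to a separate tail bound for sum statistics from Rosenbaum (2002, Chapter 4).

### 1.3 Counting biased pairs

We round the assignment probabilities at random, as in §1.1, and never ask whether the true ones are feasible. The procedure is recalled in §2 and the theorem is proved in §3.1.

Two ideas are borrowed. Setting aside an event of probability about $\beta$, and paying for it by adding $\beta$ to the $p$-value, is the device of Berger and Boos (1994) that FH also use. Mean-preserving rounding of a bounded variable to its endpoints is classical. It underlies the convexity step in Hoeffding (1963), and is used explicitly by Gossner and Schlag (2013) for exact tests and by Agrawal and Goyal (2012) for bandit problems. The contribution here is to apply it to the unobserved assignment probabilities, so that it takes place only in the proof and leaves the test unchanged.

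In related work, Rosenbaum (1987, §4) and Wu and Li (2025) take a bound on the number of severely biased matched sets as an assumption. Lin, Fogarty and Xu (2026) average over random confounders, including Bernoulli ones, in a different sensitivity model.

## 2. Extended sensitivity analysis for matched pairs

### 2.1 The sampling model

Each of $I$ independent pairs is formed by drawing a treated individual from an infinite population, drawing a control with the same observed covariate $X$, and labeling the two $j=1,2$ at random. Let $Z_{ij}$ indicate treatment, $U_{ij}$ be an unobserved covariate, and $R_{Tij},R_{Cij}$ be the potential outcomes. Write

$$D_i=(X_i,U_{ij},R_{Tij},R_{Cij}:j=1,2),\qquad \mathcal F_I=(D_1,\dots,D_I).$$

Treatment is strongly ignorable given $(X,U)$, and for $\Gamma=e^\gamma\ge1$,

$$\operatorname{logit}\mathbb P(Z=1\mid X,U)=\kappa(X)+\gamma U,\qquad 0\le U\le1 .$$

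Let $\Omega_I$ be the set of $2^I$ assignments that treat one member of each pair. For $\boldsymbol\pi\in[0,1]^I$, let $P_{\boldsymbol\pi}$ be the distribution on $\Omega_I$ under which the $z_{i1}$ are independent Bernoulli$(\pi_i)$ variables.

Given $X$, Bayes' rule and ignorability show that the law of $(U,R_T,R_C)$ among the treated has density proportional to $e^{\gamma U}$ relative to its law among controls. Given $D_i$, the odds that the first member is the treated one are therefore $e^{\gamma U_{i1}}:e^{\gamma U_{i2}}$. Since the pairs are independent,

$$\mathbf Z\mid\mathcal F_I\sim P_{\boldsymbol\Pi},\qquad \Pi_i=\operatorname{expit}\{\gamma(U_{i1}-U_{i2})\}. \tag{1}$$

The null hypothesis $H_0$ is that $F_T(R_{Tij})=F_C(R_{Cij})$ for all $i,j$, where $F_T$ and $F_C$ are specified functions. Under $H_0$, the vector $\mathbf F$ of these common values is observed and is a function of $\mathcal F_I$. The test statistic $t(\mathbf Z,\mathbf F)$ is arbitrary.

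### 2.2 The two bounds and the $p$-value

Fix $1\le\bar\Gamma\le\Gamma$, and put $g=\Gamma/(1+\Gamma)$ and $\bar g=\bar\Gamma/(1+\bar\Gamma)$. Writing $\pi^*=\max\{\pi,1-\pi\}$, the extended model assumes

$$\Pi_i^*\le g,\qquad \mathbb E[\Pi_i^*]\le\bar g. \tag{2}$$

Fix $0<\beta<1$ and let $c=\Phi^{-1}(1-\beta)$, where $\Phi$ is the standard normal distribution function. Call $\boldsymbol\pi\in[1-g,g]^I$ *feasible* if, for some $\mu\in[1/2,\bar g]$,

$$\frac1I\sum_{i=1}^I\pi_i^*\le\mu+c\sqrt{(g-\mu)(\mu-1/2)/I}. \tag{3}$$

Let $b=\beta$ if $\bar\Gamma<\Gamma$, and $b=0$ if $\bar\Gamma=\Gamma$. The $p$-value of FH is

$$p_\beta=b+\sup_{\boldsymbol\pi\text{ feasible}}P_{\boldsymbol\pi}\{\mathbf z:t(\mathbf z,\mathbf F)\ge t(\mathbf Z,\mathbf F)\}. \tag{4}$$

## 3. Validity through random rounding

### 3.1 A binomial bound on the Type I error

Put $d=g-1/2$ and define $\theta\in[0,1]$ by $\bar g=1/2+d\theta$, taking $\theta=1$ if $\Gamma=1$. Thus $\theta=1$ exactly when $\bar\Gamma=\Gamma$. Let

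$$k=I\theta+c\sqrt{I\theta(1-\theta)}.$$

We use the de Moivre–Laplace theorem (Feller, 1968, Chapter VII): for fixed $0<\theta<1$ and real $c$, $\mathbb P\{\operatorname{Bin}(I,\theta)>k\}\to1-\Phi(c)$ as $I\to\infty$.

**Proposition 1.** *Suppose that the pairs are sampled as in §2.1, and that (2) and $H_0$ hold. For every $I$ and every $\alpha\in[b,1]$,*

$$\mathbb P(p_\beta\le\alpha)\le\alpha-b+\mathbb P\{\operatorname{Bin}(I,\theta)>k\}. \tag{5}$$

*Consequently, for every $\alpha\in[0,1]$,*

$$\limsup_{I\to\infty}\mathbb P(p_\beta\le\alpha)\le\alpha. \tag{6}$$

*Proof.* Write $\Pi_i=1/2+dS_iW_i$, where $S_i=\operatorname{sign}(\Pi_i-1/2)$ and $W_i=|\Pi_i-1/2|/d$, with $W_i=0$ if $d=0$. By (2), $0\le W_i\le1$ and $\mathbb E[W_i]\le\theta$. Given $\mathcal F_I$, draw independent $B_i\sim\text{Bernoulli}(W_i)$, and then draw $\mathbf Z$ from $P_{\tilde{\boldsymbol\pi}}$, where

$$\tilde\pi_i=1/2+dS_iB_i .$$

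Given $\mathcal F_I$, the $Z_{i1}$ are still independent with means $\Pi_i$, so by (1) the distribution of $p_\beta$ is unchanged. The $(D_i,B_i)$ are i.i.d., so $K=\sum_iB_i$ is $\operatorname{Bin}(I,\mathbb E[W_1])$.

At $\boldsymbol\pi=\tilde{\boldsymbol\pi}$ and $\mu=\bar g$, constraint (3) reads $1/2+dK/I\le1/2+dk/I$. Hence $\tilde{\boldsymbol\pi}$ is feasible whenever $K\le k$.

Condition on $(\mathcal F_I,\mathbf B)$ with $K\le k$. If no assignment gives $p_\beta\le\alpha$, the rejection probability is zero. Otherwise, let $\mathbf z_0$ be such an assignment with the smallest statistic. By (4), the rejection probability is at most

$$P_{\tilde{\boldsymbol\pi}}\{\mathbf z:t(\mathbf z,\mathbf F)\ge t(\mathbf z_0,\mathbf F)\}\le\alpha-b .$$

Thus $\mathbb P(p_\beta\le\alpha)\le\alpha-b+\mathbb P(K>k)$. This gives (5), because a binomial upper tail increases with the success probability.

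The last term of (5) is zero if $\theta\in\{0,1\}$, and otherwise tends to $\beta=b$. This proves (6) for $\alpha\ge b$. For $\alpha<b$, the test never rejects. ∎

Statement (6) with $\beta\le1/2$ is Proposition 1 of FH. They write $\lim$, which we read as $\limsup$, since the hypotheses do not force the rejection probability to converge.

### 3.2 On what the rounding replaces

The original proof is not long. The simplification lies in the results and cases that are no longer needed.

| Step | Proof of FH | Proof above |
|---|---|---|
| The factor $(g-\mu)(\mu-1/2)$ in (3) | Bounds an unknown variance, by the Bhatia–Davis inequality | Equals $d^2\theta(1-\theta)$ at $\mu=\bar g$, by substitution |
| The normal quantile | General central limit theorem, then a comparison of variances requiring $\beta\le1/2$ | De Moivre–Laplace theorem for one known $\theta$ |
| The case $\bar\Gamma=\Gamma$ | Separate argument from Rosenbaum's bound for sum statistics | The value $\theta=1$ in (5) |

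The conclusion is also stronger. The right side of (5) involves neither the population nor the statistic, so (6) holds uniformly over both.

The bound can be evaluated at any sample size. The twin study analyzed by FH has $I=40$ and calibrated parameters $(\Gamma,\bar\Gamma)=(9.3,1.1)$. With $\beta=0.005$, we have $\theta\approx0.059$ and $k\approx6.2$, and the binomial tail is about $0.0084$. The test that rejects when $p_\beta\le0.05$ therefore has Type I error below $0.054$.

Like the theorem of FH, these statements concern the $p$-value (4). They do not address the further normal approximation that FH use to compute it.

### 3.3 A by-product: Validity at every sample size

For finite-sample validity, FH propose replacing the right side of (3) by a bound from Hoeffding's or Bennett's inequality. The proof above shows that the binomial quantile suffices. Let $k^\circ$ be the least integer with $\mathbb P\{\operatorname{Bin}(I,\theta)>k^\circ\}\le\beta$, and define $p_\beta^\circ$ as in (4), with (3) replaced by

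$$\frac1I\sum_{i=1}^I\pi_i^*\le\frac12+\frac{dk^\circ}{I}. \tag{7}$$

**Proposition 2.** *Under the conditions of Proposition 1, $\mathbb P(p_\beta^\circ\le\alpha)\le\alpha$ for every $I$ and every $\alpha\in[0,1]$.*

*Moreover, suppose a number $u$ satisfies $\mathbb P(I^{-1}\sum_i\Pi_i^*\le u)\ge1-\beta$ whenever the $\Pi_i^*$ are i.i.d. on $[1/2,g]$ with mean $\bar g$. Then $u$ is at least the right side of (7).*

*Proof.* The vector $\tilde{\boldsymbol\pi}$ satisfies (7) whenever $K\le k^\circ$, so the proof of (5) applies with $k^\circ$ in place of $k$. If $\theta<1$, the binomial tail is at most $\beta=b$. If $\theta=1$, then $k^\circ=I$ and the tail is zero. This proves the first claim.

The second claim is immediate if $d=0$. Otherwise, let $\Pi_i^*$ equal $g$ with probability $\theta$ and $1/2$ with probability $1-\theta$. The assumption on $u$ becomes $\mathbb P\{\operatorname{Bin}(I,\theta)>I(u-1/2)/d\}\le\beta$, whence $I(u-1/2)/d\ge k^\circ$. ∎

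It follows that $p_\beta^\circ$ is never larger than the $p$-value built from any distribution-free upper bound for the sample average, including those of Hoeffding and Bennett. In the twin study $k^\circ=7$, whereas Hoeffding's inequality gives the count $I\theta+\sqrt{I\log(1/\beta)/2}\approx12.7$.

Proposition 2 cannot be obtained by showing that the true probabilities are likely to satisfy (7). For example, take $d>0$, $0<\theta\le\beta/I$, and $\Pi_i^*=\bar g$ in every pair. Then $k^\circ=0$, so the true vector violates (7) with probability one, yet the test is valid.

## 4. Concluding remarks

Under a bound on the expected bias, a paired study has the same distribution as one in which a binomial number of pairs is maximally biased and the rest are randomized. The extended sensitivity analysis guards against every placement of up to $k$ biased pairs. Its Type I error can therefore exceed $\alpha-b$ by no more than the chance that there are more than $k$ of them.

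## References

Agrawal, S. and Goyal, N. (2012). Analysis of Thompson sampling for the multi-armed bandit problem. *Proceedings of the 25th Conference on Learning Theory*.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* **89** 1012–1016.

Bhatia, R. and Davis, C. (2000). A better bound on the variance. *Amer. Math. Monthly* **107** 353–357.

Feller, W. (1968). *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed. Wiley, New York.

Fogarty, C. B. and Hasegawa, R. B. (2019). Extended sensitivity analysis for heterogeneous unmeasured confounding with an application to sibling studies of returns to education. *Ann. Appl. Stat.* **13** 767–796. arXiv:1711.05570.

Gossner, O. and Schlag, K. H. (2013). Finite-sample exact tests for linear regressions with bounded dependent variables. *J. Econometrics* **177** 75–84.

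Hasegawa, R. and Small, D. (2017). Sensitivity analysis for matched pair analysis of binary data: From worst case to average case analysis. *Biometrics* **73** 1424–1432.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Lin, M., Fogarty, C. B. and Xu, G. (2026). Stochastic sensitivity analysis for matched observational studies. arXiv:2606.05120.

Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. *Biometrika* **74** 13–26.

Rosenbaum, P. R. (2002). *Observational Studies*, 2nd ed. Springer, New York.

Wu, D. and Li, X. (2025). Sensitivity analysis for quantiles of hidden biases in matched observational studies. *J. Amer. Statist. Assoc.* arXiv:2309.06459.
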